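# Tearing and Interconnecting methods for biharmonic and polyharmonic problems in three and more dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze dual-primal substructuring solvers for conforming discretizations of elliptic problems of order $2m$ in $d$ dimensions. For $m\ge2$ and $d\ge3$, the established methods are not quasi-optimal. For the three dimensional biharmonic problem, every scaling that treats faces and edges separately, deluxe scaling included, yields with $n$ primal constraints a condition number of at least $c\,(H/((n+1)h))^2$. We introduce a nested Dirichlet preconditioner, which needs only patch-local solves and a bounded number of primal constraints per patch. For multi-patch splines of degree $p$, every $m$ and $d\le 3$, its condition number is at most $C(1+\log p+\log(H/h))^2$, uniformly in the smoothness and in jumps of the coefficient. The bound is sharp for $d=3$. Polylogarithmic bounds hold in all dimensions, and for smooth finite elements on unstructured grids.

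*Keywords:* Polyharmonic problem; Isogeometric Analysis; FETI-DP; BDDC.

*AMS Subject Classification:* 65N55, 65N30, 65F08, 65D07.

## 1. Introduction

Strain-gradient elasticity, phase-field models and optimal control lead to equations of order four and higher on three dimensional domains. Isogeometric Analysis (IgA) provides the smooth spaces needed to discretize them, but the resulting systems are too large for direct solvers. We ask whether the standard substructuring solvers remain efficient for such problems.

For second order problems, FETI-DP [6] and BDDC [5] reach a condition number of order $(1+\log(H/h))^2$ with a bounded number of primal constraints per subdomain, in two and three dimensions [11, 16, 23]. Here $H$ is the subdomain size and $h$ the grid size. The isogeometric version of FETI-DP is called IETI-DP [12]. For the planar Poisson problem, Schneckenleitner and Takacs [19] proved the bound $Cp\,(1+\log p+\log(H/h))^2$, where $p$ is the spline degree. Isogeometric BDDC with deluxe scaling is studied in [1].

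For higher order problems, the estimates known to us are two dimensional. They cover finite elements for plates and shells [13, 16], mortar elements [17] and interior penalty methods [3]. Our starting point is the work of Takacs [21], who proved the bound $Cp^3(1+\log p+\log(H/h))^2$ for the biharmonic problem on planar multi-patch domains with a $C^1$ parametrization. Kapl, Kosmač and Vitrih [9, 10] developed and tested IETI-DP solvers for more general planar geometries.

A new difficulty appears in three dimensions. A function in $H^2$ has a bounded trace on every edge, so its values on a face and on an edge of that face cannot be changed independently. The classical methods do change them independently: they average two patches on a face and four on an edge. The mismatch has to be bridged within a few grid cells, which is expensive. We prove the following results for problems of order $2m$ in $\mathbb R^d$.

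* **The classical methods fail for $m\ge2$ and $d\ge3$** (Theorem 6.2). On four cubes sharing an edge, every class-wise scaling combined with any $n$ primal constraints has a condition number of at least
$$c\,(H/h)^{2m-2}\,(n+1)^{-(2m-2)/(d-2)}.$$
This covers multiplicity, stiffness and deluxe scaling, and adaptively chosen constraints [15].

* **A nested Dirichlet preconditioner is quasi-optimal** (Theorem 5.2). With a bounded number of primal constraints per patch, its condition number is at most
$$C\,\big(1+\log p+\log(H/h)\big)^{2\min\{m,\lfloor d/2\rfloor\}}.$$
The constant is independent of the degree, the smoothness, the number of patches and the coefficient jumps. For $d\le3$ the exponent is $2$, and for $d=3$ it cannot be lowered (Theorem 6.3).

* **The method is not tied to tensor-product grids** (Theorem 7.1). The same dependence on $H/h$ holds for $C^{m-1}$ finite elements on unstructured simplicial decompositions.

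The preconditioner removes the jumps first at vertices, then on edges and then on faces, extending each correction with minimal norm. This order is familiar from projection-based interpolation [4]. A coupling of edges and faces also occurs for edge elements, where it is removed by a change of basis [22]. As in [18, 19, 21], we build extensions from boundary layers whose widths match frequency bands. To avoid powers of $p$, we compare splines with exponential sums and use tools from Müntz approximation [2, 7].

Section 2 describes the problem and Section 3 the solver. Section 4 contains the extension estimates, from which Section 5 derives the condition number bound. Lower bounds are proved in Section 6, finite elements are treated in Section 7, and Section 8 concludes.

## 2. The model problem and the discrete spaces

Let $d\ge2$ and $m\ge1$. The bounded Lipschitz domain $\Omega\subset\mathbb R^d$ consists of $K$ non-overlapping patches $\Omega_k=G_k(\widehat\Omega)$, where $\widehat\Omega=(0,1)^d$. Given constants $\rho_k>0$ and $f\in L^2(\Omega)$, we seek $u\in H^m_0(\Omega)$ with
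$$
a(u,v):=\sum_{k=1}^K\rho_k\int_{\Omega_k}\nabla^mu:\nabla^mv\,dx=\int_\Omega fv\,dx\qquad\text{for all }v\in H_0^m(\Omega).
$$
For $\rho_k=1$, this is the equation $(-\Delta)^mu=f$.

Let $H_k$ be the diameter of $\Omega_k$. Each $G_k$ is injective on the closed cube and satisfies
$$
\|\nabla^jG_k\|_{L^\infty}\le C_GH_k\quad(1\le j\le m),\qquad\|(\nabla G_k)^{-1}\|_{L^\infty}\le C_GH_k^{-1}.
$$
The images of the relatively open faces of the cube, of any dimension $0,\dots,d-1$, are the *strata* of $\Omega_k$. Strata of dimension $d-1$ are *facets*. Two closed patches are either disjoint or meet in the closure of a common stratum, and $\partial\Omega$ is a union of strata. The remaining strata are called *inner*. We write $\mathcal N(\sigma)$ for the set of indices of the patches having the stratum $\sigma$.

On each patch, $\overline V_k$ consists of the functions $v$ for which $\widehat v=v\circ G_k$ is a tensor-product spline of degree $p\ge m$. All inner knots have the same multiplicity $\mu$, where $1\le\mu\le p-m+1$. We extend the matching conditions of [21] as follows.

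**Assumption 2.1.** For each vertex, the maps $G_k$ of the adjacent patches can be composed with isometries such that their parameter domains are distinct unit cubes of $[-1,1]^d$, the vertex corresponds to the origin, and:

* the combined map, called a *chart*, is well defined, injective and of class $C^{m-1}$;
* the knots are those of a tensor-product grid on $[-1,1]^d$ whose spans lie in $[\widehat h/C_Q,\widehat h]$ for some $\widehat h\le1/m$.

The number $\widehat h$ may depend on the vertex. Let $h_k$ be $H_k$ times the largest knot span of the patch, and put
$$
\mathcal L:=1+\log p+\max_k\log(H_k/h_k).
$$

**Notation.** We write $x\lesssim y$ if $x\le Cy$ with $C$ depending only on $m,d,C_G,C_Q$, and $x\eqsim y$ if $x\lesssim y\lesssim x$. The polynomials of total degree less than $m$ are denoted by $\mathbb P_{m-1}$.

The chain rule and repeated use of the Poincaré inequality give
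$$
\|v\|_k^2:=\sum_{j=0}^mH_k^{2j-2m}|v|_{H^j(\Omega_k)}^2\eqsim H_k^{d-2m}\|\widehat v\|_{H^m(\widehat\Omega)}^2,\tag{2.1}
$$
$$
\min_{q\in\mathbb P_{m-1}}\|v-q\|_k\lesssim|v|_{H^m(\Omega_k)}.\tag{2.2}
$$

In a suitable chart, a stratum $\sigma$ of codimension $c$ is $\{0\}^c\times(0,1)^{d-c}$. For $k\in\mathcal N(\sigma)$, the *jet trace* of $v\in\overline V_k$ is
$$
\gamma_\sigma v:=\big(\partial_1^{j_1}\cdots\partial_c^{j_c}\widehat v\,\big|_{\{0\}^c\times[0,1]^{d-c}}\big)_{\mathbf j\in\{0,\dots,m-1\}^c}.
$$
It ranges over the same space for all $k\in\mathcal N(\sigma)$. Since $\Omega$ is Lipschitz, these patches are connected through facets whose closures contain $\sigma$. Consequently their diameters are comparable, and two charts differ on them by a single isometry. Equality of jet traces thus does not depend on the chart.

The trace $g=\gamma_\sigma v$ determines $\gamma_\tau v$ for all strata $\tau$ in the relative boundary $\partial\sigma$. If these are zero, we say that $g$ *vanishes on* $\partial\sigma$. Finally, let
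$$
\begin{aligned}
V_k&:=\{v\in\overline V_k:\gamma_\sigma v=0\text{ for all strata }\sigma\subset\partial\Omega_k\cap\partial\Omega\},\qquad W:=\textstyle\prod_kV_k,\\
V_{\rm conf}&:=\{w\in W:\gamma_\sigma w_k=\gamma_\sigma w_\ell\text{ for all }\sigma\text{ and all }k,\ell\in\mathcal N(\sigma)\}.
\end{aligned}\tag{2.3}
$$
The space $V_{\rm conf}$ consists of the patchwise splines in $H_0^m(\Omega)$. We use it for the Galerkin discretization.

## 3. The setup of the solver

Let $B$ be a constraint matrix of full row rank with $\ker B=V_{\rm conf}$, whose rows are differences of coefficients of jet traces. The primal constraints define a space $\widetilde W$ with $V_{\rm conf}\subset\widetilde W\subset W$. If $a$ is positive definite on $\widetilde W$, with matrix $\widetilde A$, the Lagrange multipliers solve a system with the matrix
$$
F:=B\widetilde A^{-1}B^\top .
$$

Let $\mathcal Hw$ be the *discrete polyharmonic extension*, that is, the element of $W$ that has the same jet traces as $w$ and minimizes $a$. We call a linear map $P:W\to W$ a *jump operator* if
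$$
P=0\ \text{ on }V_{\rm conf},\qquad w-Pw\in V_{\rm conf},\qquad P=\mathcal HP .
$$
Each jump operator defines a symmetric preconditioner $M$ through
$$
(Bw)^\top M\,(Bw)=a(Pw,Pw).
$$
This is the usual form $M=B_DS_\Gamma B_D^\top$, where $S_\Gamma$ collects the local Schur complements and $B_D^\top B$ is the interface part of $P$. We denote by $\kappa(MF)$ the ratio of the extreme nonzero eigenvalues of $MF$. The next lemma is standard, cf. [14].

**Lemma 3.1.** *Let $a$ be positive definite on $\widetilde W$. The nonzero eigenvalues of $MF$ are the stationary values of $a(Pw,Pw)/a(w,w)$ on the $a$-orthogonal complement of $V_{\rm conf}$ in $\widetilde W$. They are at least $1$, and the largest is the maximum of this quotient over all of $\widetilde W\setminus\{0\}$.*

*Proof.* The functions $w=\widetilde A^{-1}B^\top\underline\lambda$ fill the complement. They satisfy $a(w,w)=\underline\lambda^\top F\underline\lambda$ and $a(Pw,Pw)=\underline\lambda^\top FMF\underline\lambda$. Each of them minimizes $a$ on the set $w+V_{\rm conf}$, which contains $Pw$ and on which $P$ is constant. ∎

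The BDDC method with averaging operator $I-P$ has the same eigenvalues, apart from $0$ and $1$ [14].

**The nested Dirichlet preconditioner.** Put $\delta_{\sigma,\ell}:=\rho_\ell/\sum_{k\in\mathcal N(\sigma)}\rho_k$. Given $w\in W$, start with $w^{(-1)}:=w$. For $t=0,\dots,d-1$, let $z_k^{(t)}$ be the element of $V_k$ of least norm $\|\cdot\|_k$ with
$$
\gamma_\sigma z_k^{(t)}=\sum_{\ell\in\mathcal N(\sigma)}\delta_{\sigma,\ell}\big(\gamma_\sigma w_k^{(t-1)}-\gamma_\sigma w_\ell^{(t-1)}\big)\tag{3.1}
$$
for all inner strata $\sigma$ of $\Omega_k$ of dimension $t$. Set $w^{(t)}:=w^{(t-1)}-z^{(t)}$, and define
$$
Pw:=\mathcal H\big(z^{(0)}+\dots+z^{(d-1)}\big).\tag{3.2}
$$

By induction, the jet traces of $w^{(t)}$ agree on all strata of dimension at most $t$. Indeed, if this holds for $t-1$, each difference in (3.1) vanishes on $\partial\sigma$. The conditions (3.1) can therefore be met, see Theorem 4.4(ii). They leave the strata of lower dimension unchanged and replace the traces on $\sigma$ by their weighted mean. Hence $w^{(d-1)}\in V_{\rm conf}$, and $P$ is a jump operator.

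**Remark 3.2.** The step $t=d-1$ needs no solve, since $\mathcal H$ overwrites the interior coefficients. Suppose that the jets at the vertices are primal, so that $z^{(0)}=0$. For $d=m=2$ and $\rho_k=1$, we then recover the preconditioner of [21]. For $d=3$, an application of $M$ requires the usual Dirichlet solve and two more solves per patch, in which only edge and vertex coefficients are prescribed.

**The primal constraints.** For $k\in\mathcal N(\sigma)$, define the trace norm
$$
\|g\|_{\sigma,k}:=\min\{\|v\|_k:\ v\in\overline V_k,\ \gamma_\sigma v=g\}.
$$
For each inner stratum $\sigma$, fix one of these norms. Call it $\|\cdot\|_\sigma$, and call its inner product $(\cdot,\cdot)_\sigma$. Let $\Pi_k$ be the $\|\cdot\|_k$-orthogonal projection onto $\overline V_k$, and put
$$
Z_\sigma:=\sum_{k\in\mathcal N(\sigma)}\gamma_\sigma\Pi_k\mathbb P_{m-1}.
$$
We require that all $w\in\widetilde W$ satisfy
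$$
(\gamma_\sigma w_k,z)_\sigma=(\gamma_\sigma w_\ell,z)_\sigma\qquad\text{for all inner }\sigma,\ z\in Z_\sigma,\ k,\ell\in\mathcal N(\sigma).\tag{3.3}
$$
Further constraints may be added. The dimension of $Z_\sigma$ is bounded in terms of $m$ and $d$. If every $\overline V_k$ contains $\mathbb P_{m-1}$, then $Z_\sigma=\gamma_\sigma\mathbb P_{m-1}$. For an isoparametric discretization of the biharmonic problem in $\mathbb R^3$, this means at most four primal functionals per vertex, edge and face.

## 4. Estimates for discrete extensions

### 4.1. Univariate results

Let $S$ be one of the univariate spline spaces on $[0,1]$, and write $h$ for $\widehat h$. The *jet* of $s\in S$ at an endpoint consists of its derivatives of order less than $m$. The subspace on which both jets vanish is $S^0$.

Let $t_1\ge t_2\ge\dots$ be the reciprocals of the positive knots, repeated according to their multiplicity. This sequence ends with $p+1$ ones. Quasi-uniformity gives $t_i\lesssim t_{i+1}$ and
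$$
p\sum_{i=1}^pt_i\eqsim\Lambda:=p\sum_{i=1}^p\max\Big\{1,\frac1{h\lceil i/\mu\rceil}\Big\},\qquad \frac ph\le\Lambda\le\frac{p^2}h.\tag{4.1}
$$
The number $\Lambda$ is the same for both endpoints and for all univariate spaces in a chart. We show that $1/\Lambda$ is the width of the thinnest boundary layer in $S$.

For $\lambda\ge1$, let
$$
J_\lambda s:=\big(\lambda^{-j-1/2}s^{(j)}(a)\big)_{a\in\{0,1\},\,0\le j<m}\in\mathbb R^{2m}.
$$
We use the standard multiplicative trace inequality
$$
|s^{(j)}(a)|\lesssim\|s\|_{L^2}^{1-(2j+1)/(2m)}\|s\|_{H^m}^{(2j+1)/(2m)},\qquad 0\le j<m.\tag{4.2}
$$

For $t>0$ and $0\le r\le p$, define on $(0,\infty)$
$$
\varphi_{t,r}(x):=\tfrac{p!}{(p-r)!}(-x)^r(1-xt)_+^{p-r}=\partial_t^r(1-xt)_+^p,
$$
$$
(\mathcal Ts)(y):=\frac1{p!}\int_0^\infty s(y/v)\,v^pe^{-v}\,dv .
$$
A substitution shows that $\mathcal T\varphi_{t,r}=\partial_t^re^{-ty}$. For linear combinations $s$ of the $\varphi_{t,r}$ and $j\le p$, we have
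$$
s^{(j)}(0)=\tfrac{p!}{(p-j)!}(\mathcal Ts)^{(j)}(0),\qquad\|\mathcal Ts\|_{L^2(0,\infty)}\le\sqrt{p+1}\,\|s\|_{L^2(0,\infty)}.\tag{4.3}
$$
The identity is checked for $r=0$ and then differentiated in $t$. The estimate follows from Minkowski's inequality and $\Gamma(p+\frac32)\le p!\sqrt{p+1}$.

**Lemma 4.1.** *All $s\in S$ satisfy $|J_\Lambda s|\lesssim\|s\|_{L^2}$.*

*Proof.* By symmetry, we consider only $a=0$. Set $s$ to zero beyond the knot $1/t_p$. The result is a combination of the $\varphi_{t,r}$, where either $t=t_p$ and $r\le p$, or $t=t_i>t_p$ and $r<\mu$. Its image under $\mathcal T$ lies in the space $\mathcal E\subset L^2(0,\infty)$ spanned by the corresponding functions $y^re^{-ty}$.

Differentiation $D$ maps $\mathcal E$ into itself and has real eigenvalues. Moreover,
$$
\Sigma:=-\operatorname{tr}D\le\sum_{i<p}t_i+(p+1)t_p\lesssim\Lambda/p .
$$
Let $\chi\in\mathcal E$ represent evaluation at $0$. Integration by parts gives $D+D^*=-(\cdot,\chi)\chi$, and taking traces gives $\|\chi\|^2=2\Sigma$. Since $D$ is triangular in some orthonormal basis, we have, with the Hilbert–Schmidt norm,
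$$
\|D\|\le\|D\|_{\rm HS}\le\|D+D^*\|_{\rm HS}=2\Sigma .
$$
This is the $L^2$ version of Newman's inequality, cf. [2]. It follows that $|E^{(j)}(0)|\le(2\Sigma)^{j+1/2}\|E\|_{L^2}$ for all $E\in\mathcal E$. Now (4.3) and $p\Sigma\lesssim\Lambda$ give the result. ∎

**Lemma 4.2.** *For $1\le\lambda\le\Lambda$ and $b\in\mathbb R^{2m}$, there is $\psi\in S$ with*
$$
J_\lambda\psi=b,\qquad\|\psi\|_{L^2}+\lambda^{-m}\|\psi\|_{H^m}\lesssim|b|.
$$

*Proof.* It suffices to find, for each $j<m$, a spline $\psi_j$ whose jet at $1$ vanishes and which satisfies
$$
\psi_j^{(i)}(0)=0\ \ (i<j),\qquad|\psi_j^{(j)}(0)|\gtrsim\lambda^{j+1/2},\qquad\|\psi_j^{(\alpha)}\|_{L^2}\lesssim\lambda^\alpha\ \ (0\le\alpha\le m).\tag{4.4}
$$
By (4.2), the scaled jets at $0$ then form a triangular matrix with bounded inverse. The other endpoint is treated by reflection.

*Case 1: $p<8m$.* Here $\Lambda\eqsim1/h$. Let $\zeta_1<\dots<\zeta_N=1$ be the positive breakpoints, where $N\ge m$. Choose an integer $q\in[1,N/m]$ with $qh\eqsim1/\lambda$. The numbers $(\lambda\zeta_{iq})^{-1}$, $i=1,\dots,m$, are bounded and uniformly separated. Solving a Vandermonde system gives bounded coefficients $c_i$ such that
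$$
\psi_j=\lambda^{1/2}\sum_{i=1}^mc_i(1-x/\zeta_{iq})_+^p
$$
satisfies (4.4).

*Case 2: $p\ge8m$ and $\lambda\le p$.* Take $\psi_j=\lambda^{j+1/2}x^j(1-x)^q$ with an integer $q\in[2m,p-m]$ such that $q\eqsim\lambda$. Then (4.4) follows from the Leibniz rule and $\int_0^1x^{2i}(1-x)^{2q-2m}dx\lesssim q^{-2i-1}$ for $i<m$.

*Case 3: $p\ge8m$ and $\lambda>p$.* A *window* is a set of $n\le p/2$ consecutive indices of the sequence $(t_i)$, where $m$ divides $n$. Run through the windows of length $m$ from the last to the first, and then through the windows $\{1,\dots,n\}$ with increasing $n$. The sum of the $t_i$ over the window starts at $m$, grows by a bounded factor in each step, and ends at a value $\eqsim\Lambda/p$. So there is a window whose sum is comparable to $\Sigma:=\lambda/p$.

Split this window according to residues modulo $m$ into $I_0,\dots,I_{m-1}$. The sums $\Sigma_g:=\sum_{i\in I_g}t_i$ satisfy $\Sigma_g\eqsim\Sigma$. Define
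$$
\widehat E(z):=\prod_{g=0}^j\Big(1-\prod_{i\in I_g}\frac z{z+t_i}\Big).
$$
This is the Laplace transform of a combination $E$ of functions $\partial_t^re^{-ty}$, where $t$ occurs more than $r$ times in the window. Let $\psi$ be the same combination of the $\varphi_{t,r}$. Then $\psi\in S$ and $\mathcal T\psi=E$. The jet of $\psi$ at $1$ vanishes because $r<p/2$.

At infinity, $\widehat E(z)=\sum_iE^{(i)}(0)z^{-i-1}$ has the leading term $\Sigma_0\cdots\Sigma_jz^{-j-1}$. By (4.3),
$$
\psi^{(i)}(0)=0\ \ (i<j),\qquad\psi^{(j)}(0)\eqsim p^j\Sigma^{j+1}.\tag{4.5}
$$

We next estimate $E$ on rays. Let $R:=2\max_g\Sigma_g$. For $|z|\ge R$, each product over $I_g$ has modulus at most $(1-\Sigma_g/|z|)^{-1}\le2$, so $|\widehat E(z)|\le3^m$. Cauchy's estimate gives $|E^{(i)}(0)|\le3^mR^{i+1}$.

For $\alpha\le m$, the Laplace transform of $E^{(\alpha)}$ is
$$
z^\alpha\widehat E(z)-\sum_{i<\alpha}E^{(i)}(0)z^{\alpha-1-i}.
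$$
For $|z|\ge2R$, it is therefore $O(R^{\alpha+1}/|z|)$. On the line $\mathrm ie^{-\mathrm i\phi}\mathbb R$ with $|\phi|<\pi/2$, we have $|z+t_i|\ge|z|\cos\phi$. On the part of this line where $|z|\le2R$, the transform is thus $O(R^\alpha\cos^{-n}\phi)$. Plancherel's theorem yields
$$
\|E^{(\alpha)}(e^{\mathrm i\phi}\,\cdot\,)\|_{L^2(0,\infty)}\lesssim\Sigma^{\alpha+1/2}\cos^{-n}\phi .\tag{4.6}
$$

Laplace inversion gives
$$
(1-xt)_+^p=\frac{p!}{2\pi\mathrm i}\int_{\operatorname{Re}z=p}e^{z(1-xt)}z^{-p-1}dz .
$$
We may differentiate $\alpha$ times in $x$ and $r$ times in $t$, since $\alpha+r<p$. This shows
$$
\psi^{(\alpha)}(x)=\frac{p!}{2\pi\mathrm i}\int_{\operatorname{Re}z=p}e^zz^{\alpha-p-1}E^{(\alpha)}(zx)\,dz .
$$
Write $z=p(1+\mathrm i\eta)=|z|e^{\mathrm i\phi}$, so that $\cos\phi=(1+\eta^2)^{-1/2}$. Minkowski's inequality, (4.6) and Stirling's formula give
$$
\|\psi^{(\alpha)}\|_{L^2}\lesssim p^\alpha\Sigma^{\alpha+1/2}\int_{\mathbb R}(1+\eta^2)^{-(p+3/2-\alpha-n)/2}d\eta\lesssim p^{\alpha-1/2}\Sigma^{\alpha+1/2}.
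$$
In the last step, we used $(p+3/2-\alpha-n)/2\ge p/8\ge1$. Together with (4.5), this proves (4.4) for $\psi_j:=p\lambda^{-1/2}\psi$. ∎

### 4.2. A basis adapted to the jets

**Lemma 4.3.** *There are a constant $\theta\ge2$, depending only on $m$ and $C_Q$, a basis $(e_\beta)$ of $S$ and numbers $\lambda_\beta\ge1$ such that*
$$
\Big\|\sum s_\beta e_\beta\Big\|_{L^2}^2\eqsim\sum s_\beta^2,\qquad\Big\|\sum s_\beta e_\beta\Big\|_{H^m}^2\eqsim\sum\lambda_\beta^{2m}s_\beta^2 .
$$
*With $L:=\lfloor\log_\theta\Lambda\rfloor$, the basis contains functions $e_{a,j,\nu}$ for $a\in\{0,1\}$, $0\le j<m$ and $0\le\nu\le L$, such that*
$$
\lambda_{a,j,\nu}=\theta^\nu,\qquad e_{a,j,\nu}^{(i)}(a')=\delta_{aa'}\delta_{ij}\,\theta^{\nu(j+1/2)}\quad(a'\in\{0,1\},\ 0\le i<m).
$$
*All other basis functions lie in $S^0$.*

*Proof.* Take a basis of $S$ that is $L^2$-orthonormal and $H^m$-orthogonal. The *frequency* of an element is the $m$-th root of its $H^m$-norm, which is at least $1$. For $\nu\ge0$, let $S^{[\nu]}$ be the span of the elements with frequency in $[\theta^{\nu-1/2},\theta^{\nu+1/2})$.

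Let $\nu\le L$ and $\lambda=\theta^\nu$. Split the function from Lemma 4.2 as $\psi=\psi_-+\psi_0+\psi_+$, with the parts below, in and above $S^{[\nu]}$. With constants independent of $\theta$, we have
$$
\|\psi_-\|_{L^2}+\lambda^{-m}\|\psi_+\|_{H^m}\lesssim|b|,\qquad\lambda^{-m}\|\psi_-\|_{H^m}+\|\psi_+\|_{L^2}\lesssim\theta^{-m/2}|b| .
$$
So (4.2) gives $|J_\lambda\psi_\pm|\lesssim\theta^{-1/4}|b|$. Fix $\theta$ so large that $|J_\lambda\psi_0-b|\le|b|/2$.

By a Neumann series, $J_\lambda$ has a right inverse $R_\nu:\mathbb R^{2m}\to S^{[\nu]}$ that is bounded in $L^2$. By (4.2), $J_\lambda$ is itself $L^2$-bounded on $S^{[\nu]}$. Let the $e_{a,j,\nu}$ be the images of the unit vectors under $R_\nu$. Together with an orthonormal basis of $S^{[\nu]}\cap S^0$, they form a uniformly $L^2$-stable basis of $S^{[\nu]}$. For $\nu>L$, take an orthonormal basis of $S^{[\nu]}$. Assign the number $\theta^\nu$ to all basis functions in $S^{[\nu]}$. Both norm equivalences then hold.

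It remains to remove the jets of the functions with $\nu>L$. Let $Q=R_LJ_{\theta^L}$ on their span, and $Q=0$ on the other bands. By Lemma 4.1 and $\theta^L\eqsim\Lambda$, the map $Q$ is bounded in $L^2$. It is bounded in $H^m$ as well, because it maps higher frequencies to lower ones. Since $Q^2=0$, the map $I-Q$ is an isomorphism in both norms, with inverse $I+Q$. Applying it to the basis completes the proof. ∎

### 4.3. Extension from a stratum into a patch

Let $\epsilon_c:=1$ if $c$ is odd and $c<\min\{d,2m\}$, and $\epsilon_c:=0$ otherwise.

**Theorem 4.4.** *Let $\sigma$ be a stratum of codimension $c$, let $k,\ell\in\mathcal N(\sigma)$, and let $g$ be a jet trace on $\sigma$.*

*(i) We have $\|g\|_{\sigma,k}\eqsim\|g\|_{\sigma,\ell}$.*

*(ii) If $g$ vanishes on $\partial\sigma$, there is $v\in\overline V_k$ with*
$$
\gamma_\sigma v=g,\qquad\|v\|_k\lesssim\mathcal L^{\epsilon_c}\|g\|_{\sigma,k},
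$$
*and with $\gamma_\tau v=0$ for all strata $\tau$ of $\Omega_k$ such that $\sigma\not\subset\overline\tau$. In particular, $v\in V_k$ if $\sigma$ is inner.*

*Proof.* By (2.1) and $H_k\eqsim H_\ell$, we may work with the norm of $H^m(\widehat\Omega)$ and with $\sigma=\{0\}^c\times(0,1)^{d-c}$. Reflecting a normal direction only changes signs of components of $g$.

On the cube, the $H^m$-norm is equivalent to $\|v\|_{L^2}+\sum_i\|\partial_i^mv\|_{L^2}$. This follows by extending in each variable and taking Fourier transforms. Hence, in the tensor product of the bases from Lemma 4.3,
$$
\Big\|\sum_\beta v_\beta\,e_{\beta_1}\otimes\dots\otimes e_{\beta_d}\Big\|_{H^m(\widehat\Omega)}^2\eqsim\sum_\beta\max_i\lambda_{\beta_i}^{2m}\,v_\beta^2 .\tag{4.7}
$$

*Step 1: the trace norm.* From now on, $\beta$ is a multi-index for the $d-c$ tangential directions, $e_\beta$ is the corresponding product, and $\lambda_\beta:=\max_i\lambda_{\beta_i}$. If $c=d$, we put $\lambda_\beta:=1$.

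Write $g_{\mathbf j}=\sum_\beta g_{\mathbf j,\beta}e_\beta$. Let $v_{\mathbf j,\boldsymbol\nu,\beta}$ be the coefficient of $e_{0,j_1,\nu_1}\otimes\dots\otimes e_{0,j_c,\nu_c}\otimes e_\beta$ in $v$. The condition $\gamma_\sigma v=g$ reads
$$
g_{\mathbf j,\beta}=\sum_{\boldsymbol\nu\in\{0,\dots,L\}^c}\prod_{i=1}^c\theta^{\nu_i(j_i+1/2)}\,v_{\mathbf j,\boldsymbol\nu,\beta}.
$$
Different pairs $(\mathbf j,\beta)$ involve different coefficients. Minimizing the right-hand side of (4.7) therefore gives
$$
\|g\|_{\sigma,k}^2\eqsim\sum_{\mathbf j,\beta}\omega_{\mathbf j}(\lambda_\beta)\,g_{\mathbf j,\beta}^2,\qquad
\frac1{\omega_{\mathbf j}(\lambda)}:=\sum_{\boldsymbol\nu}\frac{\prod_i\theta^{\nu_i(2j_i+1)}}{\max\{\lambda,\theta^{\nu_1},\dots,\theta^{\nu_c}\}^{2m}}.\tag{4.8}
$$
This expression is the same for all patches in $\mathcal N(\sigma)$, which proves (i).

The minimizer has the form $\sum g_{\mathbf j,\beta}\Psi_{\mathbf j,\lambda_\beta}\otimes e_\beta$, where $\Psi_{\mathbf j,\lambda}$ is a combination of the products $e_{0,j_1,\nu_1}\otimes\dots\otimes e_{0,j_c,\nu_c}$. Its jets on the facets $x_i=1$, $i\le c$, vanish. This proves (ii) for $c=d$. We now assume $c<d$.

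*Step 2: a univariate estimate.* A basis $(\tilde e_\beta)$ of $S^0$ consists of the functions $e_\beta$ that lie in $S^0$ and of the differences
$$
\tilde e_{a,i,\nu}:=e_{a,i,\nu}-\theta^{-(i+1/2)}e_{a,i,\nu+1},\qquad0\le\nu<L .
$$
We claim that every $\sum s_\beta e_\beta=\sum b_\beta\tilde e_\beta\in S^0$ satisfies
$$
\sum b_\beta^2\lesssim\sum s_\beta^2,\qquad\sum\omega_{\mathbf j}(\lambda_\beta)b_\beta^2\lesssim\mathcal L^{2\epsilon_c}\sum\omega_{\mathbf j}(\lambda_\beta)s_\beta^2 .\tag{4.9}
$$
Only the coefficients with indices $(a,i,\nu)$ differ. Fix $(a,i)$ and put $\vartheta:=\theta^{-(i+1/2)}$. Since the jet vanishes, we have the two representations
$$
b_\nu=\sum_{\nu'\le\nu}\vartheta^{\nu-\nu'}s_{\nu'}=-\sum_{\nu'>\nu}\vartheta^{\nu-\nu'}s_{\nu'} .
$$
The first one gives the unweighted estimate by Young's inequality.

Let $\eta:=2m-2|\mathbf j|-c$. Grouping the terms in (4.8) by $n=\max_i\nu_i$, we obtain for $0\le\nu\le L$
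$$
\frac1{\omega_{\mathbf j}(\theta^\nu)}\eqsim\sum_{n=0}^L\frac{\theta^{n(2|\mathbf j|+c)}}{\theta^{2m\max\{n,\nu\}}}\eqsim\sum_{n=\nu}^L\theta^{-\eta n}.
$$
For the weighted estimate, we have to bound the operator with the kernel
$$
\big(\omega_{\mathbf j}(\theta^\nu)/\omega_{\mathbf j}(\theta^{\nu'})\big)^{1/2}\vartheta^{\nu-\nu'},
$$
restricted either to $\nu'\le\nu$ or to $\nu'>\nu$.

* If $\eta\le0$, the kernel is $\lesssim(1+\nu-\nu')^{1/2}\vartheta^{\nu-\nu'}$ for $\nu'\le\nu$. The operator is bounded.
* If $\eta>0$, the kernel is $\eqsim\theta^{(\nu-\nu')(\eta-2i-1)/2}$. For $\eta\ne2i+1$, it decays geometrically in one of the two ranges. The corresponding operator is bounded.
* If $\eta=2i+1$, the kernel is bounded, so the operator norm is $\lesssim L+1\lesssim\mathcal L$ by (4.1). This case requires $c$ to be odd and smaller than $2m$, that is, $\epsilon_c=1$.

This proves (4.9).

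*Step 3: the extension.* Since $g$ vanishes on $\partial\sigma$, each $g_{\mathbf j}$ lies in the tensor product of the tangential spaces $S^0$. Write $g_{\mathbf j}=\sum_\beta b_{\mathbf j,\beta}\tilde e_\beta$ with tensor products $\tilde e_\beta$, and set
$$
v:=\sum_{\mathbf j,\beta}b_{\mathbf j,\beta}\,\Psi_{\mathbf j,\lambda_\beta}\otimes\tilde e_\beta .
$$
Then $\gamma_\sigma v=g$, and the jets of $v$ vanish on every facet whose closure does not contain $\sigma$. Each stratum $\tau$ with $\sigma\not\subset\overline\tau$ lies in the closure of such a facet, so $\gamma_\tau v=0$.

Each $\tilde e_\beta$ is a combination of at most $2^d$ functions $e_{\beta'}$, with coefficients bounded by $1$ and $\lambda_{\beta'}\eqsim\lambda_\beta$. Each $e_{\beta'}$ occurs at most $2^d$ times. So (4.7) gives
$$
\|v\|_{H^m}^2\lesssim\sum_{\mathbf j,\beta}\omega_{\mathbf j}(\lambda_\beta)b_{\mathbf j,\beta}^2\le\sum_{i>c}\sum_{\mathbf j,\beta}\omega_{\mathbf j}(\lambda_{\beta_i})b_{\mathbf j,\beta}^2 .
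$$
For the $i$-th term, apply the weighted estimate from (4.9) in direction $i$ and the unweighted one in the other tangential directions. Since $\omega_{\mathbf j}$ is nondecreasing, (4.8) yields $\|v\|_{H^m}^2\lesssim\mathcal L^{2\epsilon_c}\|g\|_{\sigma,k}^2$. ∎

## 5. The bound for the condition number

We first show that the primal constraints control the jumps.

**Lemma 5.1.** *Let $w\in W$ satisfy (3.3). For every inner stratum $\sigma$ and all $k,\ell\in\mathcal N(\sigma)$,*
$$
\|\gamma_\sigma w_k-\gamma_\sigma w_\ell\|_\sigma\lesssim|w_k|_{H^m(\Omega_k)}+|w_\ell|_{H^m(\Omega_\ell)}.
$$

*Proof.* Choose $q_k\in\mathbb P_{m-1}$ according to (2.2), and let $r_k:=w_k-\Pi_kq_k=\Pi_k(w_k-q_k)$. Then $\|r_k\|_k\lesssim|w_k|_{H^m(\Omega_k)}$. Define $r_\ell$ in the same way.

The jump $\gamma_\sigma w_k-\gamma_\sigma w_\ell$ is orthogonal to $Z_\sigma$, and it differs from $\gamma_\sigma r_k-\gamma_\sigma r_\ell$ by an element of $Z_\sigma$. So its norm is at most $\|\gamma_\sigma r_k-\gamma_\sigma r_\ell\|_\sigma$. By Theorem 4.4(i), this is $\lesssim\|r_k\|_k+\|r_\ell\|_\ell$. ∎

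**Theorem 5.2.** *Let $M$ be the nested Dirichlet preconditioner, and let the primal constraints include (3.3). Then $a$ is positive definite on $\widetilde W$, and*
$$
\kappa(MF)\le C\Big(1+\log p+\max_k\log\frac{H_k}{h_k}\Big)^{2\min\{m,\lfloor d/2\rfloor\}},
$$
*where $C$ depends only on $m$, $d$, $C_G$ and $C_Q$.*

*Proof.* For $w\in\widetilde W$, put
$$
X_k^{(t)}:=|w_k|_{H^m(\Omega_k)}^2+\sum_{s=0}^t\|z_k^{(s)}\|_k^2,\qquad X^{(t)}:=\sum_k\rho_kX_k^{(t)} .
$$
In particular, $X^{(-1)}=a(w,w)$.

Let $\sigma$ be an inner stratum of dimension $t$. Since $w^{(t-1)}=w-\sum_{s<t}z^{(s)}$, Lemma 5.1 and Theorem 4.4(i) give
$$
\|\gamma_\sigma w_k^{(t-1)}-\gamma_\sigma w_\ell^{(t-1)}\|_{\sigma,k}^2\lesssim X_k^{(t-1)}+X_\ell^{(t-1)} .
$$
This jump vanishes on $\partial\sigma$. Extend the right-hand side of (3.1) by Theorem 4.4(ii), and sum over the inner strata of $\Omega_k$ of dimension $t$. Each extension has zero traces on the other strata of this dimension, so the sum is admissible in the definition of $z_k^{(t)}$.

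Using $\rho_k\delta_{\sigma,\ell}^2\le\min\{\rho_k,\rho_\ell\}$, we obtain
$$
\rho_k\|z_k^{(t)}\|_k^2\lesssim\mathcal L^{2\epsilon_{d-t}}\sum_\sigma\sum_{\ell\in\mathcal N(\sigma)}\big(\rho_kX_k^{(t-1)}+\rho_\ell X_\ell^{(t-1)}\big).
$$
Every patch touches a bounded number of others. Summation over $k$ thus gives $X^{(t)}\lesssim\mathcal L^{2\epsilon_{d-t}}X^{(t-1)}$. Since $\sum_{c=1}^d\epsilon_c=\min\{m,\lfloor d/2\rfloor\}$ and $\mathcal H$ does not increase the energy,
$$
a(Pw,Pw)\lesssim X^{(d-1)}\lesssim\mathcal L^{2\min\{m,\lfloor d/2\rfloor\}}a(w,w).
$$

If $a(w,w)=0$, then all $z^{(t)}$ vanish. In that case $w\in V_{\rm conf}\subset H_0^m(\Omega)$, and hence $w=0$. Lemma 3.1 completes the proof. ∎

## 6. Lower bounds

Let $d\ge3$, and let $\Omega=(-1,1)^2\times(0,1)^{d-2}$ consist of four unit cubes. We use the identity as parametrization, $\rho_k=1$, and uniform knots with spacing $h=1/N$. The inner strata are four facets and $\sigma=\{0\}^2\times(0,1)^{d-2}$.

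Let $\widetilde W$ be *any* space between $V_{\rm conf}$ and $W$, and let $n$ be its codimension in $W$. The form $a$ is positive definite on $W$, because each patch has a facet in $\partial\Omega$.

We generalize the transformed basis of [21]. Replace the first $m$ B-splines by those combinations of them that are dual to the jet at $0$, and do the same at $1$. The new functions at $0$ are supported in $[0,mh]$. A tensor-product basis function is assigned to the stratum obtained by fixing $x_i=a$ whenever its $i$-th factor is one of the new functions at $a$. If there is no such factor, it is an interior function.

Denote by $\underline w_{k,\tau}$ the coefficients of $w_k$ assigned to $\tau$. Signs are chosen such that these coefficients do not depend on $k$ for conforming functions. Let $N_\sigma$ be the length of $\underline w_{k,\sigma}$.

A *class-wise scaling* is a jump operator of the form
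$$
\underline{(Pw)}_{k,\tau}=\underline w_{k,\tau}-\sum_{\ell\in\mathcal N(\tau)}D_\tau^{(\ell)}\underline w_{\ell,\tau},\qquad\sum_{\ell\in\mathcal N(\tau)}D_\tau^{(\ell)}=I,
$$
with otherwise arbitrary square matrices $D_\tau^{(\ell)}$. Diagonal matrices give the scaled Dirichlet preconditioners. Deluxe scaling uses full matrices.

**Lemma 6.1.** *If $n<2N_\sigma$, the smallest nonzero eigenvalue of $MF$ is $1$ for every jump operator.*

*Proof.* Let $N_\Gamma$ be the number of coefficients on the four inner facets, each counted once. The spaces $X=\mathcal H\widetilde W\subset\widetilde W$ and $X_c=\mathcal HV_{\rm conf}$ have the dimensions $2N_\Gamma+4N_\sigma-n$ and $N_\Gamma+N_\sigma$. Hence $\dim X>2\dim X_c$.

Since $I-P$ maps $X$ into $X_c$, there is a nonzero $w\in X$ with $Pw=w$ that is $a$-orthogonal to $X_c$. Being discrete polyharmonic, $w$ is then $a$-orthogonal to all of $V_{\rm conf}$. Now apply Lemma 3.1. ∎

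**Theorem 6.2.** *Let $m\ge2$ and $d\ge3$. There is $c>0$, depending only on $m$, $d$ and $p$, such that every class-wise scaling satisfies*
$$
\kappa(MF)\ge c\,h^{-(2m-2)}\,(n+1)^{-(2m-2)/(d-2)} .
$$

*Proof.* In this proof, constants may depend on $p$. Let $r:=\lceil(4n+1)^{1/(d-2)}\rceil$. We have to show $\kappa(MF)\gtrsim(rh)^{2-2m}$. This is trivial if $r+p>N$, so assume $r+p\le N$.

Let $q:=\lfloor N/(r+p)\rfloor$. The $r$ B-splines of degree $p$ with the simple knots $0,qh,\dots,(r+p)qh$ lie in $S^0$. Their $(d-2)$-fold tensor products span a space $Y$ with $4n<\dim Y\le N_\sigma$. The standard inverse inequality gives $\|g\|_{H^m}\lesssim r^m\|g\|_{L^2}$ for $g\in Y$.

Apply Lemma 4.2 with $\lambda=r$. After scaling, we get $\psi\in S$ with $\psi(0)=1$, all other jet entries equal to zero, and
$$
\|\psi\|_{L^2}^2\lesssim r^{-1},\qquad\|\psi\|_{H^m}^2\lesssim r^{2m-1}.
$$
For $g\in Y$, let $w^{[k]}\in W$ equal $\psi(|x_1|)\psi(|x_2|)g(x_3,\dots,x_d)$ on $\Omega_k$ and zero on the other patches. Then
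$$
a(w^{[k]},w^{[k]})\lesssim r^{2m-2}\|g\|_{L^2}^2 .\tag{6.1}
$$
Since $\dim Y>4n$, we can choose $g\ne0$ such that all four functions $w^{[k]}$ lie in $\widetilde W$.

They have the same coefficient vector $\underline g$ on $\sigma$. Let $g_k$ be the function on $\sigma$ obtained by evaluating the spline with coefficients $D_\sigma^{(k)}\underline g$. Then $\sum_kg_k=g$, so $\|g_k\|_{L^2}\ge\|g\|_{L^2}/4$ for some $k$.

Let $v$ be the restriction of $Pw^{[k]}$ to the patch diagonally opposite to $\Omega_k$, which we take to be $(0,1)^d$. This patch has no facet in common with $\Omega_k$. So all coefficients of $v$ on strata other than $\sigma$ vanish, while $v=-g_k$ on $\sigma$. In particular, $\partial_1^jv=0$ for $j<m$ at all points with $x_1=0$ and $x_2\ge mh$.

Fix $x_3,\dots,x_d$ and consider the square $Q=(0,(m+1)h)^2$. No nonzero polynomial of degree less than $m$ satisfies these conditions on the segment $\{0\}\times(mh,(m+1)h)$. The Friedrichs inequality, the embedding $H^m(Q)\subset C(\overline Q)$ for $m\ge2$, and scaling give
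$$
|v(0,0)|^2\lesssim h^{2m-2}|v|_{H^m(Q)}^2 .
$$
Integrating over $\sigma$, we obtain
$$
a(Pw^{[k]},Pw^{[k]})\gtrsim h^{2-2m}\|g\|_{L^2}^2 .
$$
The claim follows from (6.1) and Lemmas 3.1 and 6.1. ∎

For $m=2$ and $d=3$, a class-wise scaling can thus reach the bound of Theorem 5.2 only if $n+1\gtrsim h^{-1}/\mathcal L$. Up to the logarithm, this is the number of all coefficients on the edge. We next show that Theorem 5.2 is sharp in three dimensions.

**Theorem 6.3.** *For $d=3$ and $m\ge1$, the nested Dirichlet preconditioner satisfies $\kappa(MF)\gtrsim\mathcal L^2/(n+1)^2$.*

*Proof.* By (4.1), $L+1\eqsim\mathcal L$. We may assume $L>n+1$. Then $n<2N_\sigma$, since $\dim S^0\ge L$.

For a sequence $(A_\nu)_{\nu=-1}^L$ with $A_{-1}=A_L=0$, put $a_\nu:=A_\nu-A_{\nu-1}$. On the patch $(0,1)^3$, let
$$
w:=\sum_{\nu=0}^L\theta^{-m\nu}a_\nu\,e_{0,0,\nu}(x_1)\,e_{0,m-1,\nu}(x_2)\,\tilde e_{0,0,0}(x_3),
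$$
and let $w=0$ elsewhere. Choose $A\ne0$ in the span of the first $n+1$ discrete sine modes such that $w\in\widetilde W$. By (4.7),
$$
a(w,w)\lesssim\sum a_\nu^2\lesssim(n+1)^2L^{-2}\sum A_\nu^2 .\tag{6.2}
$$
The jet trace of $w$ on $\sigma$ vanishes because $\sum a_\nu=0$. Hence $z^{(0)}=z^{(1)}=0$.

Let $v$ be the restriction of $Pw$ to the neighbor across $x_1=0$, reflected to $(0,1)^3$. Then $v=-w/2$ on $x_1=0$, and the jet of $v$ on $x_2=0$ vanishes. Let $y_{\nu\nu'}$ be the coefficient of $e_{0,0,\nu}\otimes e_{0,m-1,\nu'}\otimes e_{0,0,0}$ in $v$, multiplied by $\theta^{\nu/2+\nu'(m-1/2)}$. The two trace conditions, (4.7) and the Friedrichs inequality give
$$
\sum_\nu y_{\nu\nu'}=-\frac{a_{\nu'}}2,\qquad\sum_{\nu'}y_{\nu\nu'}=0,\qquad\sum_{\nu,\nu'}\theta^{|\nu-\nu'|}y_{\nu\nu'}^2\lesssim a(Pw,Pw).
$$
The two identities imply
$$
\frac{A_i}2=\sum_{\nu\le i<\nu'}y_{\nu\nu'}-\sum_{\nu'\le i<\nu}y_{\nu\nu'} .
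$$
Apply the Cauchy–Schwarz inequality with the weights $\theta^{|\nu-\nu'|/2}$ and sum over $i$. Each pair $(\nu,\nu')$ occurs $|\nu-\nu'|$ times, so $\sum A_i^2\lesssim a(Pw,Pw)$. Now use (6.2) and Lemmas 3.1 and 6.1. ∎

## 7. Finite elements on unstructured grids

Now let the $\Omega_k$ be the simplices of a conforming, shape regular triangulation of $\Omega$, all with diameter $\eqsim H$. The strata are their open subsimplices. Any number of subdomains compatible with shape regularity may meet at a stratum.

Consider functions $\phi_i\in C^{m-1}(\overline\Omega)$ with nodes $x_i\in\overline\Omega$, whose span contains $\mathbb P_{m-1}$. For some $h\le H$ and some constant $C_F$, assume the following.

* **(F1)** The support of $\phi_i$ lies in the ball $B_i=B(x_i,C_Fh)$, and $\|\nabla^j\phi_i\|_{L^\infty}\le C_Fh^{-j}$ for $j\le m$. Each ball of radius $h$ contains at most $C_F$ nodes.
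* **(F2)** The function $\phi_i$ and its derivatives of order less than $m$ vanish on every stratum and every subdomain whose closure does not contain $x_i$.
* **(F3)** For $x_i\in\overline{\Omega_k}$, there is a functional $N_{ik}$ on $L^2(B_i\cap\Omega_k)$ of norm at most $C_Fh^{-d/2}$ with $N_{ik}(\phi_{i'})=\delta_{ii'}$.

These are the usual properties of a scaled nodal basis on a shape regular, quasi-uniform refinement. The node $x_i$ is the barycenter of the mesh entity carrying the degree of freedom. Examples are the Argyris element and the $C^{m-1}$ elements of [8], which exist for all $m$ and $d$.

Let $\overline V_k$ be spanned by the restrictions of the $\phi_i$ to $\Omega_k$. Let $\gamma_\sigma v$ be the vector of the coefficients with $x_i\in\overline\sigma$. With (2.3), the space $V_{\rm conf}\subset H_0^m(\Omega)$ is spanned by the $\phi_i$ with $x_i\notin\partial\Omega$. The solver of Section 3 applies without change.

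**Theorem 7.1.** *In this setting, the nested Dirichlet preconditioner with the primal constraints (3.3) satisfies*
$$
\kappa(MF)\le C\big(1+\log(H/h)\big)^{2\min\{m,\lfloor d/2\rfloor\}},
$$
*where $C$ depends only on $m$, $d$, $C_F$ and the shape regularity.*

*Proof.* Section 5 uses only (2.2), Theorem 4.4 and the bounded number of neighbors. So it suffices to prove Theorem 4.4 with $\mathcal L=1+\log(H/h)$. We scale to $H=1$, and let constants depend on the quantities just listed.

The operator $I_ku:=\sum_iN_{ik}(u)\phi_i$ is local, bounded in $L^2$, and reproduces $\mathbb P_{m-1}$. By the Bramble–Hilbert lemma, it is bounded in $H^m(\Omega_k)$, and every $u=I_ku\in\overline V_k$ satisfies
$$
|\nabla^mu(x)|\lesssim h^{-d/2}|u|_{H^m(\Omega_k\cap B(x,Ch))}.\tag{7.1}
$$

*Proof of (i).* Extend $v\in\overline V_\ell$ boundedly to $u\in H^m(\mathbb R^d)$, using Stein's theorem [20]. Apply the variant of $I_k$ in which $N_{i\ell}$ replaces $N_{ik}$ for $x_i\in\overline\sigma$. This variant also reproduces $\mathbb P_{m-1}$ and is bounded in $H^m$ for the same reasons. The result lies in $\overline V_k$ and has the trace $\gamma_\sigma v$.

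*Proof of (ii).* Let $u\in\overline V_k$ attain $\|g\|_{\sigma,k}$. If $h\gtrsim1$, it suffices to delete the coefficients of $u$ outside $\overline\sigma$. So let $h$ be small.

Let $b_0,\dots,b_t$ be the barycentric coordinates belonging to the vertices of $\sigma$, and let $\beta_\sigma$ be the sum of the others. Put $\delta:=h+\operatorname{dist}(\cdot,\partial\sigma)$ if $t\ge1$, and $\delta:=1$ if $t=0$. Fix a smooth function $\zeta$ with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. For a large constant $C_0$, define
$$
\chi:=\prod_{\alpha=0}^t\zeta\Big(\frac{b_\alpha}{\beta_\sigma+C_0h}\Big).
$$
A factor is non-constant only where $b_\alpha\eqsim\beta_\sigma+C_0h$, and there $\delta\lesssim\beta_\sigma+C_0h$. So $|\nabla^j\chi|\lesssim\delta^{-j}$. Moreover, $\chi=0$ on $B_i\cap\Omega_k$ if some $b_\alpha(x_i)$ vanishes. If $x_i\in\overline\sigma$, then $\chi=1$ on $B_i\cap\Omega_k$ unless $\delta(x_i)\lesssim h$.

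Let $v$ be obtained from $I_k(\chi u)$ by resetting the coefficients on $\overline\sigma$ to those of $u$. Since $g$ vanishes on $\partial\sigma$, the function $v$ has the required traces. The resetting changes only coefficients with $\delta(x_i)\lesssim h$. By (F1) and (F3),
$$
\|v\|_{H^m}^2\lesssim\|\chi u\|_{H^m}^2+h^{-2m}\int_{\delta\lesssim h}u^2\lesssim\sum_{s=0}^m\int_{\Omega_k}\delta^{-2s}|\nabla^{m-s}u|^2 .
$$
This finishes the proof if $t=0$.

For $t\ge1$, we have $\delta^{-1}\lesssim\max_\tau(h+\beta_\tau)^{-1}$, where $\tau$ runs over the strata of dimension $t-1$ in $\partial\sigma$. Here $\beta_\tau\eqsim\operatorname{dist}(\cdot,\tau)$ is defined like $\beta_\sigma$. Fix such a $\tau$ and write $\beta=\beta_\tau$. It remains to show
$$
\int_{\Omega_k}(h+\beta)^{-2s}|\nabla^{m-s}u|^2\lesssim\mathcal L^{2\epsilon_c}\|u\|_{H^m}^2,\qquad0\le s\le m.\tag{7.2}
$$

By (F2), all derivatives of $u$ of order less than $m$ vanish on $\overline\tau$. Taylor's formula and (7.1) bound the part of the integral with $\beta\le2h$ by $C|u|_{H^m}^2$. The part with $\beta\ge1/4$ is at most $C\|u\|_{H^m}^2$.

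For the rest, write $x=(1-\beta)y+\beta z$, with $y\in\tau$ and $z$ in the subsimplex opposite to $\tau$. For $\beta\le1/2$, the volume element is $\eqsim\beta^c\,d\beta\,dy\,dz$. Let $F_s(\beta)$ be the $L^2(dy\,dz)$-norm of $\nabla^{m-s}u$, so that $|F_s'|\lesssim F_{s-1}$ for $s\geq 1$. Put
$$
T_s:=\int_h^{1/2}F_s^2\,\beta^{c-2s}\,d\beta .
$$
Then $T_0\lesssim\|u\|_{H^m}^2$. By the two bounds just proved, there are $\beta_0\in(h,2h)$ and $\beta_1\in(\frac14,\frac12)$ with
$$
h^{c+1-2s}F_s(\beta_0)^2+F_s(\beta_1)^2\lesssim\|u\|_{H^m}^2 .
$$

If $2s\ne c+1$, Hardy's inequality gives $T_s\lesssim T_{s-1}+\|u\|_{H^m}^2$. It is applied from $\beta_0$ if $2s>c+1$, and from $\beta_1$ otherwise.

If $2s=c+1$, the Cauchy–Schwarz inequality gives $F_s(\beta)^2\lesssim F_s(\beta_0)^2+\mathcal L\,T_{s-1}$. Hence $T_s\lesssim\mathcal L^2(T_{s-1}+\|u\|_{H^m}^2)$. This case occurs for at most one $s$, and only if $\epsilon_c=1$. Induction over $s$ proves (7.2). ∎

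## 8. Conclusions

For problems of order four and higher in three dimensions, neither class-wise scalings nor a bounded number of additional primal constraints yield a quasi-optimal FETI-DP or BDDC method. Averaging one dimension after the other restores the bound known for second order problems, at the price of a few additional local solves. For splines, the degree enters only through its logarithm.

The spline result keeps the smooth matching of the parametrizations, so it excludes extraordinary edges and vertices. The finite element result allows general decompositions, but its constant depends on the element. We do not know whether the exponent in Theorem 5.2 is sharp for $d\ge4$, and we have not tested the method numerically.
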